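\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
\newcommand{\NN}[1]{N\bigl(-\Delta^N_\Omega+#1\bigr)}
\newcommand{\ND}[1]{N\bigl(-\Delta^D_\Omega+#1\bigr)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal semiclassical estimates on H\"older domains]{Optimal semiclassical estimates for Neumann Schr\"odinger operators on H\"older domains}
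\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 35P20}
\keywords{Neumann Laplacian, rough domains, Cwikel--Lieb--Rozenblum inequality, Weyl's law}

\begin{document}

\begin{abstract}
We establish a Cwikel--Lieb--Rozenblum type bound for Neumann Schr\"odinger operators on $\gamma$-H\"older domains in $\R^d$, for all $\gamma\in(0,1)$ and $d\ge2$. The boundary enters through an explicit weak $\ell^{d/2}$ norm of the potential. For a generic boundary, the finiteness of this norm is also necessary for semiclassical growth. Weyl's law is characterised in the same way. We also find the optimal weighted and unweighted $L^p$ bounds, endpoints included, and a bound that holds on every open subset of $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

When a quantum particle is bound by a very strong potential, one expects to find the number of its bound states from classical mechanics, by dividing the phase space volume of negative energy by $(2\pi)^d$. Let $N(\cdot)$ denote the number of negative eigenvalues. For a potential $V\le0$ on $\Omega\subset\R^d$, this prediction is Weyl's law
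\begin{equation}\label{eq:weyl}
N(-\Delta_\Omega+\lambda V)=L_d\,\lambda^{\frac d2}\int_\Omega|V|^{\frac d2}+o\bigl(\lambda^{\frac d2}\bigr)\quad\text{as }\lambda\to\infty,\qquad L_d:=\frac{|B_1(0)|}{(2\pi)^d}.
\end{equation}
Under Dirichlet boundary conditions the shape of $\Omega$ plays no role. Under Neumann boundary conditions a rough boundary can trap additional states, and \eqref{eq:weyl} becomes a joint property of $\Omega$ and $V$. Our aim is to identify the exact condition that a H\"older boundary imposes on $V$.

\subsection{Main results}
Let $d\ge2$. A domain is a bounded connected open set. It is $\gamma$-H\"older if near each boundary point it coincides, in suitable Cartesian coordinates, with the subgraph $\{x_d<f(x')\}$ of a $\gamma$-H\"older function. We write
\[
h(x):=f(x')-x_d,\qquad \rho(x):=\dist(x,\partial\Omega),\qquad \mu:=\frac{d-1}{\gamma}+1 .
\]
A potential is a measurable function $V:\Omega\to(-\infty,0]$. Let $\|V\|_*$ be its $L^{d/2}$ norm if $d\ge3$, and its Luxemburg norm in $L\log L$ if $d=2$. On every domain the Dirichlet Laplacian satisfies
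\begin{equation}\label{eq:clr}
\ND V\le C\|V\|_*^{d/2}.
\end{equation}
For $d\ge3$ this is the Cwikel--Lieb--Rozenblum inequality \cite{Cw,Li,Ro}; for $d=2$ see \cite{So94,FL}. By approximation, the Dirichlet Laplacian obeys \eqref{eq:weyl} whenever $\|V\|_*<\infty$; see \cite[Chapter 4]{FLW} and \cite{So94}. On Lipschitz domains both facts carry over to the Neumann Laplacian, with an additive constant in \eqref{eq:clr}.

For constant $V$, Netrusov and Safarov \cite{NS} proved that the Neumann Laplacian obeys \eqref{eq:weyl} on all $\gamma$-H\"older domains exactly when $\gamma>\frac{d-1}d$. Dietze \cite{Di,Di2} took up general potentials and found that $V\in L^{d/2}$ is not sufficient. Her main result \cite[Theorem 1.2]{Di} states that for $\gamma\in[\frac{d-1}d,1)$,
\begin{equation}\label{eq:dietze}
\NN V\le C_\Omega\Bigl(1+\|V\|_*^{\frac d2}+\Bigl(\int_{\text{near }\partial\Omega}|V|^{\tilde p}h^{-\beta}\Bigr)^{\frac d{2\tilde p}}\Bigr),
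\end{equation}
where $\tilde p=\frac{\mu^2}{2d}$ and $\beta=\frac{\mu(\mu^2-d^2)}{d(d+1)}$. For $\gamma\ge\frac{2(d-1)}{2d-1}$ and $p>\frac{\tilde p}{1-\beta}$ she deduced the bound $C(1+\|V\|_p^{d/2})$.

\medskip
We replace the weighted norm in \eqref{eq:dietze} by a count of boxes. Cover $\partial\Omega$ by finitely many charts, each lying over a cube $Q\subset\R^{d-1}$. For a dyadic subcube $q\subset Q$ of side length $\ell_q$, let
\begin{equation}\label{eq:box}
B_q:=\bigl\{x\bigm| x'\in q,\ (\ell_q/2)^\gamma<h(x)\le\ell_q^\gamma\bigr\},\qquad m_q:=\frac1{\ell_q^{\,d-1-\gamma}}\int_{B_q}|V| ;
\end{equation}
see Section \ref{ss:charts} for details. Up to a constant, $\ell_q^{d-1-\gamma}$ is the kinetic energy needed to climb from $0$ to $1$ along a box of this size. With $q$ running through the dyadic cubes of all charts, we set
\begin{equation}\label{eq:norm}
n(V):=\#\{q\mid m_q>1\},\qquad \tn V^{\frac d2}:=\|V\|_*^{\frac d2}+\sup_{\lambda>0}\lambda^{-\frac d2}\,n(\lambda V).
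\end{equation}
The last term is the $\frac d2$-th power of the weak $\ell^{d/2}$ quasi-norm of $(m_q)$.

\begin{theorem}[Cwikel--Lieb--Rozenblum type bound]\label{th:clr}
Let $d\ge2$, $\gamma\in(0,1)$, and let $\Omega$ be a $\gamma$-H\"older domain. There is a constant $C_\Omega$ such that for all potentials $V$,
\[
\NN V\le1+C_\Omega\tn V^{\frac d2}.
\]
\end{theorem}

\begin{theorem}[Weyl's law]\label{th:weyl}
In the same setting, suppose that $\|V\|_*<\infty$ and $n(\lambda V)=o(\lambda^{d/2})$ as $\lambda\to\infty$. Then $-\Delta^N_\Omega+\lambda V$ obeys \eqref{eq:weyl}.
\end{theorem}

The conditions on $n(\lambda V)$ in these theorems cannot be weakened. To state this, we fix the potential as a function of $(x',h)$ and let the boundary vary. Let $\cF$ be the set of all $f:\R^{d-1}\to[0,\infty)$ that vanish outside $(-1,2)^{d-1}$ and satisfy $|f(x')-f(y')|\le|x'-y'|_\infty^\gamma$. It is a complete metric space under uniform convergence. Each $f\in\cF$ defines a $\gamma$-H\"older domain
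\[
\Omega_f:=\bigl\{x\bigm| x'\in(-2,3)^{d-1},\ -3<x_d<f(x')\bigr\},
\]
whose first chart we take over $Q=[0,1)^{d-1}$. Given a measurable $V_0\le0$ that vanishes outside $Q\times(0,1]$, put $V_f(x):=V_0(x',f(x')-x_d)$. Then $\|V_f\|_*$ and $n(\lambda V_f)$ do not depend on $f$.

\begin{theorem}[Optimality]\label{th:opt}
Let $d\ge2$, $\gamma\in(0,1)$ and $\|V_0\|_*<\infty$. For all $f$ in a dense $G_\delta$ subset of $\cF$,
\begin{equation}\label{eq:opt}
\limsup_{\lambda\to\infty}\frac{N(-\Delta^N_{\Omega_f}+\lambda V_f)}{\lambda^{d/2}}\ge L_d\int_{\Omega_f}|V_f|^{\frac d2}+c\,\limsup_{\lambda\to\infty}\frac{n(\lambda V_f)}{\lambda^{d/2}},
\end{equation}
where $c=c(d,\gamma)>0$. Consequently:
\begin{enumerate}[(i)]
\item $N(-\Delta^N_{\Omega_f}+\lambda V_f)=O(\lambda^{d/2})$ for every $f\in\cF$ if and only if $\tn{V_f}<\infty$.
\item Weyl's law \eqref{eq:weyl} holds for every $f\in\cF$ if and only if $n(\lambda V_f)=o(\lambda^{d/2})$.
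\end{enumerate}
\end{theorem}

For $d\ge3$, the condition $V\in L^{d/2}$ is already necessary for semiclassical growth in the Dirichlet problem. So $\tn\cdot$ defines the largest possible class of potentials, in the sense of (i). For $d=2$ we keep the usual $L\log L$ hypothesis, which is used only for the Dirichlet problem. We do not claim necessity on each individual domain, since a given H\"older domain may well be smooth.

For Lebesgue norms we obtain the following sharp statements. Define
\[
\alpha_p:=\gamma-2p\Bigl(\gamma-\frac{d-1}d\Bigr),\qquad \kappa_p:=\frac{d-1}{\gamma\,(2-1/p)},\qquad p_c:=\frac{d\gamma}{2(d\gamma-d+1)} .
\]
The exponent $p_c$ is used only for $\gamma\ge\frac{d-1}d$, and then $\frac\mu2<p_c\le\infty$. We write $\|\cdot\|_{p,\infty}$ for the weak $L^p$ quasi-norm, with $L^{\infty,\infty}=L^\infty$.

\begin{theorem}[Optimal $L^p$ bounds]\label{th:lp}
Let $d\ge2$, $\gamma\in(0,1)$, and let $\Omega$ be a $\gamma$-H\"older domain.
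\begin{enumerate}[(i)]
\item For $\frac d2\le p<\infty$,
\begin{equation}\label{eq:weighted}
\NN V\le1+C_{\Omega,p}\Bigl(\int_\Omega|V|^p\rho^{-\alpha_p}\Bigr)^{\frac d{2p}},
\end{equation}
where $C_\Omega\|V\|_*$ is to be added on the right if $(d,p)=(2,1)$. Weyl's law holds whenever the right-hand side is finite.
\item For $\frac\mu2<p\le\infty$,
\begin{equation}\label{eq:weak}
\NN V\le1+C_{\Omega,p}\|V\|_{p,\infty}^{\max\{d/2,\,\kappa_p\}}.
\end{equation}
The exponent equals $\frac d2$ exactly when $\gamma\ge\frac{d-1}d$ and $p\ge p_c$.
\item There is a $\gamma$-H\"older domain with the following properties. For no $p$ can $\alpha_p$ in \eqref{eq:weighted} be lowered. For no $p$ can the exponent in \eqref{eq:weak} be lowered, even with $\|V\|_p$ in place of $\|V\|_{p,\infty}$. For $p<\frac\mu2$, some $V\in L^p$ has $\NN V=\infty$. If $\gamma\ge\frac{d-1}d$, then Weyl's law fails for some $V\in L^{p_c,\infty}$.
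\end{enumerate}
\end{theorem}

For $d\ge3$ and $p=\frac d2$, the bound \eqref{eq:weighted} reads
\[
\NN V\le1+C_\Omega\int_\Omega\frac{|V(x)|^{d/2}}{\dist(x,\partial\Omega)^{(d-1)(1-\gamma)}}\,dx\qquad\text{for all }\gamma\in(0,1).
\]
For $p=\tilde p$ it has a strictly weaker singularity than \eqref{eq:dietze}, see Remark \ref{re:compare}. If $\gamma>\frac{d-1}d$, then $\alpha_{p_c}=0$, so Weyl's law holds for all $V\in L^{p_c}$. For instance, $p_c=3$ when $d=3$ and $\gamma=\frac45$, whereas \cite{Di} requires $p>39.2$.

Part of \eqref{eq:weak} can be derived from recent work of Vasil'eva. By \cite[Theorem 1]{Va}, the $k$-th entropy number of the embedding $H^1(\Omega)\to L^{2p/(p-1)}(\Omega)$ is $O(k^{-1/\max\{d,2\kappa_p\}})$ if $p>\frac\mu2$ and $\kappa_p\ne\frac d2$. She also shows that this exponent is optimal. Since singular values are dominated by entropy numbers, her theorem yields \eqref{eq:weak} with the strong norm for $p\neq p_c$. It does not cover the critical exponent, weak norms or weights.

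Finally, a bound of semiclassical order survives without any H\"older condition. For an open set $\Omega\subset\R^d$ and $r>0$, let $\theta_r(x)\in[0,1]$ be the fraction of directions $e\in\mathbb S^{d-1}$ for which the segment $[x,x+re]$ lies in $\Omega$.

\begin{theorem}[Rougher boundaries]\label{th:rough}\leavevmode
\begin{enumerate}[(i)]
\item Let $d\ge3$, and let the domain $\Omega$ be locally the subgraph of functions with a concave, nondecreasing modulus of continuity $\omega>0$. Then
\[
\NN V\le1+C_\Omega\int_\Omega|V|^{\frac d2}\Bigl(\frac{\omega(\rho)}\rho\Bigr)^{d-1}.
\]
\item There is a universal constant $C$ such that for every open set $\Omega\subset\R^3$ and every $r>0$, with the convention $0/0=0$,
\[
\NN{r^{-2}+V}\le C\int_\Omega\frac{|V|^{3/2}}{\theta_r}.
\]
\end{enumerate}
\end{theorem}

Every domain with continuous boundary is covered by (i) for some $\omega$. The analogue of (ii) is false for $d\ge4$, see Remark \ref{re:four}.

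\subsection{Main ingredients of Theorem \ref{th:clr}}
For a closed subspace $X\subset H^1(\Omega)$ and $W\ge0$, let $N_X(W)$ be the least codimension of a closed subspace of $X$ on which $\int W|u|^2\le\int|\nabla u|^2$. By the variational principle,
\begin{equation}\label{eq:var}
\NN V=N_{H^1}(|V|),\qquad \ND V=N_{H^1_0}(|V|)
\end{equation}
if the quadratic forms are closed and bounded below. Otherwise we take \eqref{eq:var} as the definition. Lemma \ref{le:sa} shows that the first alternative applies whenever our bounds are finite.

The proof in \cite{Di} covers $\Omega$ by sets adapted to $V$, in the manner of Rozenblum. We start instead from the classical splitting $H^1(\Omega)=H^1_0(\Omega)\oplus\cH$, where $\cH$ is the space of harmonic functions in $H^1(\Omega)$. The first summand sees the local singularities of $V$ but not the boundary. The second sees the boundary, but only averages of $V$. This leads to a comparison of the Neumann and Dirichlet problems.

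\begin{theorem}[Precise version of Theorem \ref{th:clr}]\label{th:main}
Let $\Omega$ be a $\gamma$-H\"older domain with $\gamma\in(0,1)$. Let $1\le s<\frac{d-1}\gamma$ and $\Phi(t):=\min\{t^{1/2},t^s\}$. There is a constant $C=C(\Omega,s)$ such that for all potentials $V\in L^1(\Omega)$ and all $\eps\in(0,1]$,
\begin{equation}\label{eq:main}
\NN V\le1+\ND{(1+\eps)V}+C\,\Phi\Bigl(\frac{\|V\|_1}\eps\Bigr)+C\sum_q\Phi\Bigl(\frac{m_q}\eps\Bigr).
\end{equation}
\end{theorem}

The core of the proof is the following estimate.

\begin{lemma}\label{le:harm}
Under the same assumptions there are $c,C>0$, independent of $V$, with
\[
N_\cH(c|V|)\le1+C\,\Phi(\|V\|_1)+C\sum_q\Phi(m_q).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
By the Dirichlet principle, each $u\in H^1(\Omega)$ splits uniquely and continuously as $u=u_0+v$ with $u_0\in H^1_0(\Omega)$ and $v\in\cH$. Moreover $\int|\nabla u|^2=\int|\nabla u_0|^2+\int|\nabla v|^2$. Since $|u|^2\le(1+\eps)|u_0|^2+\frac2\eps|v|^2$, we get
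\[
N_{H^1}(|V|)\le N_{H^1_0}\bigl((1+\eps)|V|\bigr)+N_\cH\bigl(2|V|/\eps\bigr).
\]
Apply Lemma \ref{le:harm} to $2V/(c\eps)$, and use $\Phi(Kt)\le K^s\Phi(t)$ for $K\ge1$.
\end{proof}

To prove Lemma \ref{le:harm}, we tile a neighbourhood of the boundary by a tree of thin vertical columns. Harmonic functions on a column behave like functions of one variable, and this produces the power $\frac12$ in $\Phi$. The columns that carry little potential are treated together by a Hardy type inequality on the tree, which produces the power $s$. Semiclassical bounds result because $\frac12<\frac d2<\frac{d-1}\gamma$.

These ideas have several precedents. Weak $\ell^p$ conditions on dyadic pieces of a potential go back to work of Birman, Laptev and Solomyak on one-dimensional problems; the survey \cite{So13} includes the Neumann Laplacian on a half-cylinder. Criteria in terms of box masses for forms on analytic functions are due to Luecking \cite{Lu}. Spectral estimates by means of trees appear in \cite{EH,NaS}, and H\"older domains are decomposed into trees of cuboids in \cite{LO,Va}. Our lower bounds develop the construction of \cite[Theorem 1.10]{NS}, which is also used in \cite{Di}.

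\medskip
{\bf Structure of the paper.} Section \ref{s:prelim} introduces the columns. Section \ref{s:col} treats a single column, and Section \ref{s:sum} sums over the tree. The upper bounds are completed in Section \ref{s:concl}, and Weyl's law is proved in Section \ref{s:weyl}. Section \ref{s:opt} contains the lower bounds, and Section \ref{s:three} the proof of Theorem \ref{th:rough}(ii).

\medskip
{\bf Notation.} The constants in $\ls$, $\gs$ and $\sim$ may depend on $\Omega$, its charts and the fixed exponents. They never depend on the potential, the cube or the coupling constant. We write $\osc_Sv:=\sup_{x,y\in S}|v(x)-v(y)|$.

\section{Preliminaries}\label{s:prelim}

In Sections \ref{s:prelim}--\ref{s:concl} we treat two cases at once:
\begin{itemize}
\item[(H)] $\Omega$ is $\gamma$-H\"older with $\gamma\in(0,1)$, and $\omega(t):=t^\gamma$;
\item[(C)] $\Omega$ and $\omega$ are as in Theorem \ref{th:rough}(i), and $\gamma:=1$.
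\end{itemize}
In both cases $\omega$ is nondecreasing, $t^{-\gamma}\omega(t)$ is nonincreasing, and $\frac{d-1}\gamma>\frac d2$.

\subsection{Charts and boxes}\label{ss:charts}
Cubes $q\subset\R^{d-1}$ are half-open and parallel to the axes. We denote by $c_q$ the centre of $q$, and by $q^*$ the closed concentric cube of side length $3\ell_q$. We put
\[
\sigma_q:=\ell_q^{\,d-1}/\omega(\ell_q).
\]

\begin{definition}
A \emph{chart} consists of Cartesian coordinates, a cube $Q$, and a function $f$ on $Q^*$ with $|f(x')-f(y')|\ls\omega(|x'-y'|)$. We require that the graph of $f$ lies in $\partial\Omega$ and that
\[
\{x\mid x'\in Q^*,\ \min f-2\ell_Q\le x_d<f(x')\}\subset\Omega.
\]
The \emph{patch} of the chart is $U:=\{x\mid x'\in Q,\ \min f-\ell_Q\le x_d<f(x')\}$.
\end{definition}

Every boundary point has a neighbourhood whose intersection with $\Omega$ lies in a patch: take a small cube $Q$ centred at its projection. By compactness we can fix finitely many charts, with cubes $Q_l$ and patches $U_l$ for $l\ge1$, such that $\Omega_0:=\Omega\setminus\bigcup_lU_l$ is relatively compact in $\Omega$. Let $\Omega_l:=U_l\setminus\bigcup_{i<l}U_i$.

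For a dyadic cube $q\subset Q_l$, the precise meaning of \eqref{eq:box} is that $x$ ranges over $\Omega_l$, and that the upper bound on $h$ is dropped if $q=Q_l$. Thus the boxes of the $l$-th chart partition $\Omega_l$.

\subsection{Columns}
Fix a chart. For a dyadic cube $q\subset Q$ let
\[
b_q:=\min_{q^*}f-\ell_q,\qquad z_q:=(c_q,b_q)\in\Omega.
\]
If $q\ne Q$, let $\hat q$ be its dyadic parent, and define the \emph{column} over $q$ and its neighbourhood by
\[
P_q:=q\times[b_{\hat q},b_q),\qquad P_q^+:=\{x\mid\dist(x,P_q)<\ell_q/2\}.
\]

\begin{lemma}\label{le:geo}
The columns partition $U$, and the following holds for $q\ne Q$.
\begin{enumerate}[(i)]
\item $\ell_q\le b_q-b_{\hat q}\ls\omega(\ell_q)$, and $h\ls\omega(\ell_q)$ on $P_q$. Both $z_q$ and $z_{\hat q}$ lie in $\overline{P_q}$.
\item $P_q^+\subset\Omega$, and $\rho\sim\ell_q$ on $P_q^+$. The sets $P_q^+$ have bounded overlap.
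\end{enumerate}
\end{lemma}

\begin{proof}
Since $q^*\subset\hat q^*$, we have $\ell_q\le b_q-b_{\hat q}\le\ell_q+\osc_{\hat q^*}f$. On $P_q$ we have $h\le2\ell_q+\osc_{\hat q^*}f$. Both upper bounds are $\ls\omega(\ell_q)$. The point $c_{\hat q}$ is a corner of $q$, so (i) follows. Along the dyadic cubes shrinking to $x'\in Q$, the numbers $b_q$ increase from $b_Q$ to $f(x')$. Hence the columns partition $U$.

If $\dist(y,P_q)<\ell_q$, then $y'\in q^*$ and $b_Q-\ell_q<y_d<\min_{q^*}f$, so $y\in\Omega$. Thus $P_q^+\subset\Omega$, and $\rho\ge\ell_q/2$ there. Next let $x\in P_q$, and let $y'$ minimise $f$ on $\hat q^*$. If $x_d\le f(y')$, then $f(y')-x_d\le2\ell_q$. Otherwise $f$ takes the value $x_d$ on the segment $[x',y']$. In both cases $\rho(x)\ls\ell_q$, and this extends to $P_q^+$. Finally, $x\in P_q^+$ forces $\ell_q\sim\rho(x)$ and $x'\in q^*$, which leaves boundedly many $q$.
\end{proof}

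In case (H) the lemma implies
\begin{equation}\label{eq:layer}
h\ls\rho^\gamma\ \text{ on each patch},\qquad|\{x\in\Omega\mid\rho(x)\le t\}|\ls t^\gamma\ \text{ for }t>0.
\end{equation}
For $q\subsetneq Q_l$ we define the column analogue of $m_q$ by
\[
\tilde m_q:=\sigma_q^{-1}\int_{P_q\cap\Omega_l}|V|,\qquad\text{and we put }\tilde m_{Q_l}:=0.
\]

\subsection{Self-adjointness}
\begin{lemma}\label{le:sa}
Let $0\le W\in L^1(\Omega)$ and $N_{H^1}(\lambda W)<\infty$ for all $\lambda>0$. Then the form $\int|\nabla u|^2-\int W|u|^2$ is closed and bounded below on $H^1(\Omega)$.
\end{lemma}

\begin{proof}
The map $u\mapsto W^{1/2}u$ from $H^1$ to $L^2$ has norm at most $\lambda^{-1/2}$ on a closed subspace of finite codimension. Bounded functions are dense in $H^1$, so this subspace has a complement consisting of bounded functions. Hence the map is bounded on $H^1$, and it is compact because $\lambda$ is arbitrary. By Ehrling's lemma, $W$ is infinitesimally form bounded.
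\end{proof}

\section{Estimates for columns}\label{s:col}

To \emph{impose a condition} on $v\in\cH$ means to require that a continuous linear functional vanishes at $v$. The values of $v$ and of its derivatives at points of $\Omega$ are such functionals.

\begin{lemma}\label{le:cube}
Let $S$ be a closed cuboid with side lengths in $[\ell,2\ell]$, whose open $\frac\ell2$-neighbourhood $S^+$ lies in $\Omega$. Let $\tau\ge0$. Then
\[
\tau\,(\osc_Sv)^2\ls\ell^{2-d}\int_{S^+}|\nabla v|^2
\]
holds for all $v\in\cH$ if $\tau\le1$. If $\tau>1$, it holds after imposing $\ls\sqrt\tau$ conditions. The constants depend only on $d$.
\end{lemma}

\begin{proof}
By scaling let $\ell=1$, and put $E:=\int_{S^+}|\nabla v|^2$. The mean value property and the interior estimates for harmonic functions \cite[Theorem 2.10]{GT} give
\[
\sup_S|\nabla v|\ls E^{1/2},\qquad\sup_S|\partial^\alpha\nabla v|\ls(C_dk)^kE^{1/2}\quad\text{for }|\alpha|=k\ge1 .
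\]
The first bound settles $\tau\le1$. For $\tau>1$ let $k:=\lceil\log_2\tau\rceil$. Require all derivatives of $\nabla v$ of order less than $k$ to vanish on a $\delta$-net of $S$. If $\delta=\delta(d)$ is small, Taylor's formula gives
\[
\sup_S|\nabla v|\ls\frac{(dC_d\delta k)^k}{k!}E^{1/2}\le2^{-k}E^{1/2}\le\tau^{-1}E^{1/2}.
\]
The number of conditions is $\ls k^d\ls\sqrt\tau$.
\end{proof}

\begin{lemma}\label{le:col}
Let $q\ne Q$, and write $E_q:=\int_{P_q^+}|\nabla v|^2$ for $v\in\cH$.
\begin{enumerate}[(i)]
\item We have $\sigma_q(\osc_{\overline{P_q}}v)^2\ls E_q$.
\item Let $W\ge0$ and $a:=\sigma_q^{-1}\int_{P_q}W\in[1,\infty)$. After imposing $\ls\sqrt a$ conditions, we have $\int_{P_q}W|v|^2\ls E_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell=\ell_q$. Cut $\overline{P_q}$ into $J:=\lfloor(b_q-b_{\hat q})/\ell\rfloor$ congruent closed cuboids $S_1,\dots,S_J$, numbered from bottom to top. Their heights lie in $[\ell,2\ell]$, and the sets $S_i^+\subset P_q^+$ have bounded overlap. With $o_i:=\osc_{S_i}v$, Lemmas \ref{le:geo} and \ref{le:cube} give
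\begin{equation}\label{eq:oi}
J\ls\frac{\ell^{d-2}}{\sigma_q},\qquad\sum_io_i^2\ls\ell^{2-d}E_q .
\end{equation}
Since $\osc_{\overline{P_q}}v\le\sum_io_i$, part (i) follows by the Cauchy--Schwarz inequality.

For (ii) let $\tau_i:=\ell^{2-d}\int_{S_i}W$ and $T:=\sum_i\tau_i$, so that $JT\ls a$. By Lemma \ref{le:cube}, after imposing $\ls\sum_i\sqrt{\tau_i}\le\sqrt{JT}$ conditions we have
\begin{equation}\label{eq:tauo}
\sum_i\tau_io_i^2\ls\ell^{2-d}E_q .
\end{equation}
Let $k:=\lceil\sqrt a\,\rceil$. Group the indices $i$ according to the integer part of $k\sum_{j\le i}(J^{-1}+\tau_j/T)$. There are at most $2k+1$ groups. Each is an interval $\{i_0,\dots,i_1\}$ with
\[
i_1-i_0\le J/k,\qquad\sum_{i_0<i\le i_1}\tau_i\le T/k .
\]
For each group, require $v$ to vanish at the centre of the top face of $S_{i_0}$. Then $|v|\le o_{i_0}$ on $S_{i_0}$, and $|v|\le\sum_{i_0<j\le i_1}o_j$ on the other cuboids of the group. Therefore
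\[
\ell^{2-d}\sum_{i=i_0}^{i_1}\int_{S_i}W|v|^2\le\tau_{i_0}o_{i_0}^2+\frac{JT}{k^2}\sum_{i_0<j\le i_1}o_j^2 .
\]
Sum over the groups, and use $JT\ls k^2$, \eqref{eq:oi} and \eqref{eq:tauo}.
\end{proof}

\section{Summation lemmas}\label{s:sum}

We work in one chart, with $s$ and $\Phi$ as in Theorem \ref{th:main}. For $j\ge0$ let $D_j(q)$ be the set of dyadic cubes $q'\subset q$ with $\ell_{q'}=2^{-j}\ell_q$. For a nonnegative family $a=(a_q)$ put
\[
(A_ja)_q:=\sum_{q'\in D_j(q)}\frac{\sigma_{q'}}{\sigma_q}\,a_{q'} .
\]

\begin{lemma}\label{le:hardy}
Let $0<t<\frac{d-1}\gamma$ and $\eta:=(d-1)\min\{1,t\}-\gamma t$. Then $\eta>0$ and
\[
\sum_q(A_ja)_q^t\le2^{-\eta j}\sum_qa_q^t .
\]
\end{lemma}

\begin{proof}
We have $\sigma_{q'}/\sigma_q\le2^{-j(d-1-\gamma)}$ and $\#D_j(q)=2^{j(d-1)}$. H\"older's inequality if $t>1$, and subadditivity if $t\le1$, give
\[
(A_ja)_q^t\le2^{-jt(d-1-\gamma)+j(d-1)(t-1)_+}\sum_{q'\in D_j(q)}a_{q'}^t=2^{-\eta j}\sum_{q'\in D_j(q)}a_{q'}^t .
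\]
For fixed $j$ the sets $D_j(q)$ are disjoint.
\end{proof}

\begin{lemma}\label{le:patch}
Let $0\le W\in L^1(U)$. Put $a_q:=\sigma_q^{-1}\int_{P_q}W$ for $q\ne Q$ and $a_Q:=0$, and assume $\sum_q\Phi(a_q)<\infty$. After imposing $\ls\sum_q\Phi(a_q)$ conditions on $v\in\cH$, we have
\[
\int_UW|v-v(z_Q)|^2\ls\int_\Omega|\nabla v|^2 .
\]
\end{lemma}

\begin{proof}
A condition on $v-v(z_Q)$ is also a condition on $v$, so we may assume $v(z_Q)=0$. By Lemma \ref{le:geo}(ii), $\sum_qE_q\ls\int_\Omega|\nabla v|^2$. The columns with $a_q>1$ are therefore handled by Lemma \ref{le:col}(ii), at the cost of $\ls\sum_{a_q>1}\sqrt{a_q}$ conditions.

Let $a^<_q:=a_q$ if $a_q\le1$, and $a_q^<:=0$ otherwise. If $q\ne Q$ and $a_q\le1$, then Lemma \ref{le:col}(i) gives
\[
\int_{P_q}W|v|^2\ls E_q+\sigma_qa_q^<|v(z_q)|^2 .
\]
It remains to sum the last term. For $q\ne Q$ put $\delta_q:=v(z_q)-v(z_{\hat q})$. Then $\sigma_q|\delta_q|^2\ls E_q$, by Lemmas \ref{le:geo}(i) and \ref{le:col}(i). We impose $\delta_q=0$ whenever $(A_ja^<)_q>(j+1)^{-4}$ for some $j\ge0$. By Lemma \ref{le:hardy}, the number of these conditions is at most
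\[
\sum_{j\ge0}(j+1)^{4s}\sum_q(A_ja^<)_q^s\ls\sum_{a_q\le1}a_q^s .
\]
Now $v(z_{q'})=\sum_{q'\subset q\subsetneq Q}\delta_q$. Order this sum by the number $j$ with $q'\in D_j(q)$. Minkowski's inequality then yields
\begin{align*}
\Bigl(\sum_{q'}\sigma_{q'}a_{q'}^<|v(z_{q'})|^2\Bigr)^{\frac12}
&\le\sum_{j\ge0}\Bigl(\sum_{q\ne Q}(A_ja^<)_q\,\sigma_q|\delta_q|^2\Bigr)^{\frac12}\\
&\ls\sum_{j\ge0}\frac1{(j+1)^2}\Bigl(\sum_{q\ne Q}E_q\Bigr)^{\frac12}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{le:boxcol}
In case (H) we have $\sum_q\Phi(\tilde m_q)\ls\sum_q\Phi(m_q)$.
\end{lemma}

\begin{proof}
If $B_{q'}$ meets $P_q$, then $q$ and $q'$ are nested, and $(\ell_{q'}/2)^\gamma\ls\ell_q^\gamma$ by Lemma \ref{le:geo}(i). Hence $\ell_{q'}\le C\ell_q$. Since the boxes partition $\Omega_l$, we get $\tilde m_q\le(Am)_q$, where
\[
(Aa)_q:=\sum_{j\ge0}(A_ja)_q+\sum_{q'\supsetneq q,\ \ell_{q'}\le C\ell_q}\frac{\sigma_{q'}}{\sigma_q}\,a_{q'} .
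\]
The matrix of the second sum has bounded entries, and boundedly many nonzero entries in each row and column. Together with Lemma \ref{le:hardy}, this shows that $A$ is bounded on $\ell^{1/2}$ and on $\ell^s$. Write $m=m^<+m^>$, where $m^<$ contains the entries that are at most $1$. Since $\Phi(t_1+t_2)\le2^s(t_1^s+t_2^{1/2})$,
\[
\sum_q\Phi(\tilde m_q)\ls\sum_q(Am^<)_q^s+\sum_q(Am^>)_q^{1/2}\ls\sum_q\Phi(m_q).\qedhere
\]
\end{proof}

\section{Conclusion of the upper bounds}\label{s:concl}

\subsection{Proof of Lemma \ref{le:harm}}
Since $\Omega$ is connected, there is a connected finite union $Z$ of closed cubes $S$, each with $S^+\subset\Omega$, that contains $\Omega_0$ and all points $z_{Q_l}$. Require $v$ to vanish at one point of $Z$, and apply Lemma \ref{le:cube} with $\tau=\|V\|_1$ to each of these cubes. This takes at most $1+C\Phi(\|V\|_1)$ conditions and gives
\[
\|V\|_1\sup_Z|v|^2\ls\int_\Omega|\nabla v|^2 .
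\]
In each chart, impose also the conditions of Lemma \ref{le:patch} for $W=|V|1_{\Omega_l}$. Then
\[
\int_\Omega|V||v|^2\le2\|V\|_1\sup_Z|v|^2+2\sum_{l\ge1}\int_{\Omega_l}|V||v-v(z_{Q_l})|^2\ls\int_\Omega|\nabla v|^2 .
\]
This proves Lemma \ref{le:harm} with $\tilde m$ in place of $m$, in both cases (H) and (C). Lemma \ref{le:boxcol} gives the stated form. \qed

\medskip
In particular, \eqref{eq:main} also holds with $\tilde m$ in place of $m$, in both cases.

\subsection{Proof of Theorem \ref{th:clr}}
Let $a$ be $\tilde m$ or, in case (H), $m$. Put $n_a(\lambda):=\#\{q\mid\lambda a_q>1\}$, so that $n_m(\lambda)=n(\lambda V)$. The layer cake formula gives
\begin{equation}\label{eq:cake}
\lambda^{-\kappa}\sum_q\Phi(\lambda a_q)=\int_0^\infty\frac{n_a(\lambda/t)}{(\lambda/t)^\kappa}\;t^{-\kappa}\Phi'(t)\,dt,
\end{equation}
and $t^{-\kappa}\Phi'(t)$ is integrable if $\frac12<\kappa<s$. Given $\kappa\in(\frac12,\frac{d-1}\gamma)$, choose $s$ with $\max\{\kappa,\frac d2\}<s<\frac{d-1}\gamma$. Then $\Phi(\|V\|_1)\le\|V\|_1^{d/2}\ls\|V\|_*^{d/2}$. From \eqref{eq:main} with $\eps=1$, \eqref{eq:clr} and \eqref{eq:cake} we obtain
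\begin{equation}\label{eq:kappa}
\NN V\le1+C\|V\|_*^{\frac d2}+C\sup_{\lambda>0}\lambda^{-\kappa}n_a(\lambda).
\end{equation}
The choice $a=m$, $\kappa=\frac d2$ is Theorem \ref{th:clr}. \qed

\subsection{Proof of \eqref{eq:weighted}, \eqref{eq:weak} and Theorem \ref{th:rough}(i)}
Since $|P_q|\ls\ell_q^{d-1}\omega(\ell_q)$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\tilde m_q^p\ls\omega(\ell_q)^{2p-1}\ell_q^{1-d}\int_{P_q}|V|^p\qquad\text{for }1\le p<\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:rough}(i)]
By \eqref{eq:holder} and $\rho\sim\ell_q$ on $P_q$,
\[
\sup_\lambda\lambda^{-\frac d2}n_{\tilde m}(\lambda)\le\sum_q\tilde m_q^{d/2}\ls\int_\Omega|V|^{\frac d2}\Bigl(\frac{\omega(\rho)}\rho\Bigr)^{d-1}.
\]
Since $\omega(\rho)/\rho\gs1$, the claim follows from \eqref{eq:kappa}.
\end{proof}

From now on we are in case (H). For every $r>0$ there are $\ls r^{1-d}$ cubes with $\ell_q>r$. Hence
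\begin{equation}\label{eq:split}
n_{\tilde m}(\lambda)\ls r^{1-d}+\lambda^p\sum_{\ell_q\le r}\tilde m_q^p .
\end{equation}

\begin{proof}[Proof of \eqref{eq:weighted}]
Let $I^p:=\int|V|^p\rho^{-\alpha_p}\in(0,\infty)$. Note that
\[
\gamma(2p-1)+1-d+\alpha_p=(d-1)\Bigl(\frac{2p}d-1\Bigr)\ge0 .
\]
For $t>0$, define $r$ by $r^{1-d}=(t\lambda)^{d/2}$. Then \eqref{eq:holder} and \eqref{eq:split} give
\begin{equation}\label{eq:tl}
\lambda^{-\frac d2}n_{\tilde m}(\lambda)\ls t^{\frac d2}+t^{\frac d2-p}\int_{\{\rho\le Cr\}}|V|^p\rho^{-\alpha_p}.
\end{equation}
For $t=I$ the right-hand side is $\ls I^{d/2}$. By \eqref{eq:kappa}, it remains to show that $\|V\|_*\ls I$ unless $(d,p)=(2,1)$.

If $p=\frac d2$ and $d\ge3$, this holds because $\alpha_p>0$. Let $p>p_1>\frac d2$. H\"older's inequality gives $\|V\|_*\ls\|V\|_{p_1}\ls I$, provided that $\rho^{\alpha_pp_1/(p-p_1)}$ is integrable. By \eqref{eq:layer} this is the case if $\alpha_pp_1+\gamma(p-p_1)>0$. As $p_1\downarrow\frac d2$, the left-hand side tends to $p(d-1)(1-\gamma)>0$, so a suitable $p_1$ exists.
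\end{proof}

\begin{proof}[Proof of \eqref{eq:weak}]
Let $I:=\|V\|_{p,\infty}\in(0,\infty)$ and $p_0:=\frac\mu2$. For the exponent $p_0$, the prefactor in \eqref{eq:holder} equals $1$. Since $p>p_0$, we have $\int_E|V|^{p_0}\ls I^{p_0}|E|^{1-p_0/p}$ for all measurable $E\subset\Omega$. By \eqref{eq:split} and \eqref{eq:layer},
\[
n_{\tilde m}(\lambda)\ls r^{1-d}+(\lambda I)^{p_0}r^{\gamma(1-p_0/p)} .
\]
If $r^{1-d}=(\lambda I)^{\kappa_p}$, the two terms are equal. Moreover $\frac12<\kappa_p<\frac{d-1}\gamma$ and $\|V\|_*\ls I$. So \eqref{eq:kappa} gives
\[
\NN V\le1+C\bigl(I^{d/2}+I^{\kappa_p}\bigr).
\]
For small $I$ the left-hand side, being an integer, is at most $1$. For $I\gs1$ the larger power dominates.
\end{proof}

\begin{remark}\label{re:compare}
In the range $d<\mu\le d+1$ of \eqref{eq:dietze} we have
\[
\beta-\frac{\alpha_{\tilde p}}\gamma=(\mu-d)\,\frac{(d^2+d+1-\mu)\mu+d(d+1)}{d^2(d+1)}>0 .
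\]
By \eqref{eq:layer}, $\rho^{-\alpha_{\tilde p}}=o(h^{-\beta})$ at the boundary. Moreover $|B_q|\ls\ell_q^{d-1+\gamma}$, and $h\sim\ell_q^\gamma$ on $B_q$. So the proof of \eqref{eq:tl} applies to $m$ as well, with $h^{1/\gamma}$ in place of $\rho$. Thus the last term in \eqref{eq:norm} is also controlled by the weighted integral in \eqref{eq:dietze}, taken over the patches.
\end{remark}

\section{Weyl's law (Theorem \ref{th:weyl})}\label{s:weyl}

Let $\|V\|_*<\infty$ and $a\in\{m,\tilde m\}$. All $a_q$ are finite. If $n_a(\lambda)$ is finite for some $\lambda>0$, then $a$ is bounded, so $n_a$ vanishes near $0$. As $n_a$ is nondecreasing, we conclude that
\begin{equation}\label{eq:supls}
\limsup_{\lambda\to\infty}\lambda^{-\frac d2}n_a(\lambda)<\infty\quad\Longleftrightarrow\quad\sup_{\lambda>0}\lambda^{-\frac d2}n_a(\lambda)<\infty .
\end{equation}
Now assume $n_a(\lambda)=o(\lambda^{d/2})$, and fix $s\in(\frac d2,\frac{d-1}\gamma)$. By \eqref{eq:supls} and dominated convergence in \eqref{eq:cake}, $\sum_q\Phi(\lambda a_q/\eps)=o(\lambda^{d/2})$ for each $\eps\in(0,1]$. Also $\Phi(\lambda\|V\|_1/\eps)=O(\lambda^{1/2})$. Hence \eqref{eq:main} gives
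\[
\ND{\lambda V}\le\NN{\lambda V}\le\ND{(1+\eps)\lambda V}+o\bigl(\lambda^{\frac d2}\bigr).
\]
Apply Weyl's law for the Dirichlet Laplacian and let $\eps\to0$. This proves \eqref{eq:weyl}.

The case $a=m$ is Theorem \ref{th:weyl}. If the right-hand side of \eqref{eq:weighted} is finite, then $\|V\|_*<\infty$. Letting first $\lambda\to\infty$ and then $t\to0$ in \eqref{eq:tl} shows that $n_{\tilde m}(\lambda)=o(\lambda^{d/2})$. So the case $a=\tilde m$ completes the proof of Theorem \ref{th:lp}(i). \qed

\section{Optimality (Theorems \ref{th:opt} and \ref{th:lp}(iii))}\label{s:opt}

\subsection{General strategy}
A box with large $m_q$ supports a state of negative energy if it sits inside a narrow peak of the boundary. We show that a generic $f\in\cF$ has peaks over a fixed proportion of prescribed boxes. Peaks of different sizes may be nested, but the corresponding test functions are close enough to being independent.

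All cubes in this section are dyadic cubes $q\subsetneq Q=[0,1)^{d-1}$, and $\sigma_q=\ell_q^{d-1-\gamma}$. Since $0<\gamma<1$, we can fix an integer $R\ge2$ such that
\begin{equation}\label{eq:R}
\sum_{k\in\mathbb Z}4\cdot2^{-k\gamma}\min\{1,2^kr/R\}\le\tfrac12r^\gamma\qquad\text{for all }r>0;
\end{equation}
indeed, the sum is at most $C_\gamma(r/R)^\gamma$. Then we fix an integer $M$ such that
\begin{equation}\label{eq:M}
\sum_{i\ge1}\bigl(8\cdot2^{-iM(1-\gamma)}+4\cdot2^{-iM\gamma}\bigr)\le\tfrac12,\qquad(2R)^\gamma+2\le2^{(M-1)\gamma}.
\end{equation}

\begin{definition}
Let $\tilde q:=\{x'\mid|x'-c_q|_\infty\le R\ell_q\}$. We say that $f$ has a \emph{peak} over $q$ if
\[
\min_{\overline q}f>\max_{\partial\tilde q}f+2\ell_q^\gamma .
\]
A family of cubes is \emph{separated} if all ratios of side lengths are integer powers of $2^M$, and $|c_q-c_{q'}|_\infty\ge(2R+2)\ell_q$ whenever $q\ne q'$ and $\ell_q=\ell_{q'}$.
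\end{definition}

By the pigeonhole principle, every finite family has a separated subfamily containing at least the fraction $c_0:=M^{-1}(2R+2)^{1-d}$ of its cubes.

\subsection{Generic boundaries have peaks}
\begin{lemma}\label{le:baire}
Let $\cG_1,\cG_2,\dots$ be finite separated families whose largest side lengths tend to zero. Let $O_i$ be the set of $f\in\cF$ with a peak over every cube of $\cG_i$. Then the functions that lie in infinitely many $O_i$ form a dense $G_\delta$ subset of $\cF$.
\end{lemma}

\begin{proof}
Each $O_i$ is open. By Baire's theorem it suffices to show that $\bigcup_{i\ge j}O_i$ is dense for every $j$. Any $f\in\cF$ is a uniform limit of the functions
\[
f_0(x'):=(1-\eta)\inf_{y'}\bigl(f(y')+\Lambda|x'-y'|_\infty\bigr)\qquad(\eta\downarrow0,\ \Lambda\to\infty).
\]
These satisfy $0\le f_0\le f$, are $\Lambda$-Lipschitz, and have H\"older constant at most $1-\eta$. Fix such an $f_0$, and put
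\[
g(x'):=\sum_{q\in\cG_i}4\ell_q^\gamma\Bigl(1-\frac{|x'-c_q|_\infty}{R\ell_q}\Bigr)_+ .
\]
The terms with a given side length $\ell$ have disjoint supports. Their sum therefore takes values in $[0,4\ell^\gamma]$ and is $4\ell^{\gamma-1}/R$-Lipschitz. Thus $\|g\|_\infty\to0$ as $i\to\infty$, and $g$ has H\"older constant at most $\frac12$ by \eqref{eq:R}. We claim that $f_1:=f_0+g\in O_i$ for large $i$, which will finish the proof.

Define $r_0$ by $\Lambda r_0^{1-\gamma}=\frac12$. Over a distance $r\le r_0$, the increment of $f_1$ is at most $\Lambda r+\frac12r^\gamma\le r^\gamma$. For $r>r_0$ it is at most $(1-\eta)r^\gamma+\|g\|_\infty\le r^\gamma$, if $i$ is large. For large $i$, $g$ also vanishes outside $(-1,2)^{d-1}$. Hence $f_1\in\cF$.

Let $q\in\cG_i$, $x'\in\overline q$ and $y'\in\partial\tilde q$, so that $|x'-y'|_\infty\le2R\ell_q$. The terms of side length $\ell_q$ contribute at least $3\ell_q^\gamma$ to $f_1(x')-f_1(y')$. For larger side lengths use the Lipschitz bound, and for smaller ones the supremum bound. By \eqref{eq:M}, all these terms together change the difference by at most $\frac12\ell_q^\gamma$. Finally, $f_0$ changes it by at most $2R\Lambda\ell_q$, which is less than $\frac12\ell_q^\gamma$ for large $i$. So $f_1$ has a peak over $q$.
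\end{proof}

\subsection{Test functions}
\begin{lemma}\label{le:test}
Let $f\in\cF$ have a peak over every cube of a finite separated family $\cG$. Let $0\le W\in L^1(\Omega_f)$ satisfy $\int_{B_q}W\ge K\sigma_q$ for all $q\in\cG$, where $K:=17(2R)^{d-1}$. Then $\int|\nabla u|^2-\int W|u|^2$ is negative definite on a subspace of $H^1(\Omega_f)$ of dimension at least $\frac12\#\cG$. The functions in this subspace vanish where $\rho>2^M\max_{q\in\cG}\ell_q^\gamma$.
\end{lemma}

\begin{proof}
For $q\in\cG$ and $x\in\Omega_f$ let
\[
u_q(x):=1_{\tilde q}(x')\,\min\Bigl\{1,\ \Bigl(2+\frac{x_d-\min_{\overline q}f}{\ell_q^\gamma}\Bigr)_+\Bigr\}.
\]
Because of the peak, $u_q$ vanishes near the points of $\Omega_f$ with $x'\in\partial\tilde q$. Hence $u_q\in H^1(\Omega_f)$, and $\int|\nabla u_q|^2\le(2R)^{d-1}\sigma_q$. We have $u_q=1$ on $B_q$. Where $u_q\ne0$, we have by \eqref{eq:M}
\[
\rho\le h\le\bigl((2R)^\gamma+2\bigr)\ell_q^\gamma\le\bigl(2^{M-1}\ell_q\bigr)^\gamma .
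\]
Together with the separation, this shows that $u_q=0$ on $B_{q'}$ for all $q'\in\cG\setminus\{q\}$ with $\ell_{q'}\ge\ell_q$.

Let $k:=\#\cG$, and let $\langle u\rangle_q$ be the mean of $u$ over $B_q$ with respect to $W\,dx$. Consider the $k\times k$ matrix
\[
T_{q'q}:=(\sigma_{q'}/\sigma_q)^{1/2}\langle u_q\rangle_{q'} .
\]
Its diagonal entries equal $1$. An off-diagonal entry vanishes unless $\tilde q$ meets $q'$ and $\ell_q=2^{iM}\ell_{q'}$ for some $i\ge1$. For given $q'$ and $i$ there is at most one such $q$. By \eqref{eq:M} and $d-1-\gamma\ge1-\gamma$,
\[
\|T-1\|_{\rm HS}^2\le k\sum_{i\ge1}2^{-iM(d-1-\gamma)}\le\frac k{16}.
\]
So at most $k/4$ singular values of $T-1$ exceed $\frac12$. The Gram matrix of the vectors $\sigma_q^{-1/2}\nabla u_q$ has trace at most $(2R)^{d-1}k$, so at most $k/4$ of its eigenvalues exceed $4(2R)^{d-1}$. Hence there is a space of vectors $\xi$, of dimension at least $k/2$, on which $|T\xi|\ge\frac12|\xi|$ and $u:=\sum_q\xi_q\sigma_q^{-1/2}u_q$ satisfies $\int|\nabla u|^2\le4(2R)^{d-1}|\xi|^2$. The boxes are disjoint. So for $\xi\ne0$ in this space, Jensen's inequality gives
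\[
\int W|u|^2\ge K\sum_{q\in\cG}\sigma_q|\langle u\rangle_q|^2=K|T\xi|^2\ge\frac K4|\xi|^2>\int|\nabla u|^2 .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem \ref{th:opt}]
The potential $V_f$ vanishes outside the first patch, and the numbers $m_q$ do not depend on $f$. Let $\Theta:=\limsup_{\lambda\to\infty}\lambda^{-d/2}n(\lambda V_f)\in[0,\infty]$. For each $i$, only finitely many cubes have $\ell_q>2^{-i}$. We can therefore choose $\lambda_i\to\infty$ and finite separated families $\cG_i$ such that
\[
\ell_q\le2^{-i}\ \text{ and }\ \lambda_im_q>1\ \text{ for }q\in\cG_i,\qquad\liminf_{i\to\infty}\lambda_i^{-\frac d2}\#\cG_i\ge c_0\Theta .
\]
Let $f$ belong to the dense $G_\delta$ set of Lemma \ref{le:baire}, and let $\Omega'\Subset\Omega_f$ be a subdomain. For infinitely many $i$, Lemma \ref{le:test} applies with $W=K\lambda_i|V_f|$ and gives functions that vanish on $\Omega'$. Adding to them the negative Dirichlet eigenspaces of $\Omega'$, we get for these $i$
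\[
N(-\Delta^N_{\Omega_f}+K\lambda_iV_f)\ge N(-\Delta^D_{\Omega'}+K\lambda_iV_f)+\tfrac12\#\cG_i .
\]
Divide by $(K\lambda_i)^{d/2}$, use Weyl's law on $\Omega'$, and let $\Omega'$ increase to $\Omega_f$. This proves \eqref{eq:opt} with $c=\frac12c_0K^{-d/2}$. Statements (i) and (ii) follow from \eqref{eq:opt}, \eqref{eq:supls} and Theorems \ref{th:clr} and \ref{th:weyl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lp}(iii)]
Let $\cG_i$ be a separated family of at least $c_02^{i(d-1)}$ cubes of side length $\ell=2^{-i}$. Let $f$ be as in Lemma \ref{le:baire} and $\Omega=\Omega_f$. We consider only the infinitely many $i$ with $f\in O_i$.

For $q\in\cG_i$ we have $\rho\sim\ell$ on $B_q$. Indeed, the lower bound follows from \eqref{eq:layer}. The upper bound holds because $(y',x_d)\notin\Omega$ for $x\in B_q$ and $y'\in\partial\tilde q$. Put
\[
V_q:=-K(1-2^{-\gamma})^{-1}\ell_q^{-2\gamma}1_{B_q},
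\]
so that $\int|V_q|=K\sigma_q$. For $V:=\sum_{q\in\cG_i}V_q$, Lemma \ref{le:test} gives $\NN V\gs\ell^{1-d}$. On the other hand, $|\{V\ne0\}|\le\ell^\gamma$, so for every $\alpha\in\R$,
\[
\Bigl(\int|V|^p\rho^{-\alpha}\Bigr)^{\frac d{2p}}\ls\ell^{\,1-d+\frac d{2p}(\alpha_p-\alpha)},\qquad\|V\|_p^{\kappa_p}\ls\ell^{1-d}.
\]
For $d=2$ we also have $\|V\|_*\ls\ell^{-\gamma}\log(1/\ell)=o(\ell^{-1})$. Letting $i\to\infty$, we see that $\alpha_p$ cannot be lowered in \eqref{eq:weighted}, and that the exponent in \eqref{eq:weak} cannot be less than $\kappa_p$. By the Dirichlet Weyl law it cannot be less than $\frac d2$ either.

Next choose one cube from $\cG_i$ for infinitely many of these $i$, all congruent modulo $M$. Let $V$ be the sum of the corresponding $V_q$. Lemma \ref{le:test}, applied to finite subfamilies, gives $\NN V=\infty$. But $\int|V|^p\ls\sum_i2^{-i\gamma(\mu-2p)}<\infty$ for $p<\frac\mu2$.

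Finally, let $\gamma\ge\frac{d-1}d$ and $V_0(x',h):=-h^{-1/p_c}$ on $Q\times(0,1]$. Then $V_f\in L^{p_c,\infty}$ and $m_q\gs\ell_q^{\gamma(2-1/p_c)}=\ell_q^{2(d-1)/d}$. Hence $n(\lambda V_f)\gs\lambda^{d/2}$ for large $\lambda$. We may take $f$ to lie also in the dense $G_\delta$ set of Theorem \ref{th:opt}. Then Weyl's law fails by \eqref{eq:opt}.
\end{proof}

\section{Arbitrary open sets in three dimensions (Theorem \ref{th:rough}(ii))}\label{s:three}

We use two known results. The first is the estimate of Drury and Christ \cite{Dr,Ch} for the X-ray transform $Xg(x,e):=\int_\R g(x+te)\,dt$ in $\R^3$:
\begin{equation}\label{eq:xray}
\int_{\mathbb S^2}\int_{e^\perp}|Xg(y,e)|^4\,dy\,de\le C\|g\|_2^4 .
\end{equation}
Here $de$ is the normalised measure. Mixed norm estimates of the kind we derive from \eqref{eq:xray} are studied in \cite{DO}.

The second is the abstract Cwikel--Lieb--Rozenblum inequality of Levin and Solomyak \cite{LS}; see also \cite[Section 2]{FLS}. Let $\mathcal E$ be a closed, densely defined form on $L^2$ of a $\sigma$-finite measure space. Assume that it satisfies the Beurling--Deny conditions and $\mathcal E[u]\ge S\|u\|_6^2$ for some $S>0$. Then for $0\le Y\in L^{3/2}$, the form $\mathcal E[u]-\int Y|u|^2$ has at most $\sqrt{\mathrm e}\,S^{-3/2}\int Y^{3/2}$ negative eigenvalues.

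\begin{proof}[Proof of Theorem \ref{th:rough}(ii)]
Let $\mathcal E_r[u]:=\int_\Omega(|\nabla u|^2+r^{-2}|u|^2)$. For $u\in C^\infty(\Omega)\cap H^1(\Omega)$ put $g:=(|\nabla u|+|u|/r)1_\Omega$. If $[x,x+re]\subset\Omega$, then
\[
|u(x)|=\Bigl|\int_0^r\frac d{dt}\Bigl[\Bigl(1-\frac tr\Bigr)u(x+te)\Bigr]dt\Bigr|\le Xg(x,e).
\]
Hence $\theta_r(x)|u(x)|^3\le\int_{\mathbb S^2}Xg(x,e)^3\,de$. For $0\le\varphi\in L^2(\R^3)$, Fubini's theorem, H\"older's inequality and \eqref{eq:xray} give
\[
\int_\Omega\varphi\,\theta_r|u|^3\le\int_{\mathbb S^2}\int_{e^\perp}X\varphi\,(Xg)^3\,dy\,de\le C\|\varphi\|_2\|g\|_2^3 .
\]
Thus $\|\theta_r|u|^3\|_2\le C\mathcal E_r[u]^{3/2}$. By the Meyers--Serrin theorem and Fatou's lemma, this extends to all $u\in H^1(\Omega)$.

Let $\vartheta:=\sum_{j\ge0}16^{-j}\theta_{2^{-j}r}$. Then $\theta_r\le\vartheta\le2$, and $\vartheta>0$ everywhere in $\Omega$. Since $\mathcal E_{2^{-j}r}\le4^j\mathcal E_r$, the triangle inequality gives
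\[
\Bigl(\int_\Omega|u|^6\vartheta^2\Bigr)^{1/3}\le C\,\mathcal E_r[u].
\]
The form $\mathcal E_r$ with domain $H^1(\Omega)$ is closed and densely defined in $L^2(\Omega,\vartheta^2dx)$, and it satisfies the Beurling--Deny conditions. We apply the abstract inequality in this space, with $Y=|V|\vartheta^{-2}$. The number of negative eigenvalues is the maximal dimension of a subspace of $H^1(\Omega)$ on which $\mathcal E_r[u]-\int|V||u|^2\,dx$ is negative definite. It is therefore the same for the measures $dx$ and $\vartheta^2dx$. We conclude that
\[
\NN{r^{-2}+V}\le C\int_\Omega Y^{3/2}\vartheta^2\le C\int_\Omega\frac{|V|^{3/2}}{\theta_r}.\qedhere
\]
\end{proof}

\begin{remark}\label{re:four}
For $d\ge4$ there is no universal bound by $C\int|V|^{d/2}/\theta_r$. Let $\Omega$ consist of the half-space $\{x_d<0\}$ and the cube $G=(-1,1)^{d-1}\times(0,2)$, joined through the hole $\{|x'|<\delta,\ x_d=0\}$, where $\delta<\frac14$. Let $D$ be the ball of radius $\frac12$ concentric with $G$. The half-lines through the hole show that $\theta_r\ge c_d\delta^{d-1}$ on $D$, for all $r$. The function $u=1_G\min\{1,(|x|/\delta-1)_+\}$ equals $1$ on $D$, and $\int|\nabla u|^2\le C_d\delta^{d-2}$. So for $r^{-2}=\delta^{d-2}$ and $V=-C_d'\delta^{d-2}1_D$ with $C_d'$ large, there is a negative eigenvalue. However, $\int|V|^{d/2}/\theta_r=O(\delta^{d(d-2)/2-d+1})$ tends to zero with $\delta$.
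\end{remark}

\end{document}
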